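\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin = 1 in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Thintro}{Theorem}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\al}[1]{\langle #1 \rangle}

\title[Stable laws for random matrices by free reduction]{Stable laws for products of random matrices by free reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P\'eneau's theorem that the log-norm of a strongly irreducible and proximal product of heavy-tailed i.i.d.\ matrices over a local field converges, once normalized, to a stable law.

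The original proof obtains a gain of moment from the theory of pivotal times. We obtain the same gain by erasing badly aligned pairs of factors, as one reduces a word in a free group, and by counting the bracketings that this can produce. One martingale inequality then finishes the proof.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Notations and main result}

Let $\KK$ be a local field and let $E$ be a $\KK$-vector space of dimension $d \ge 2$ with a Euclidean, Hermitian or ultra-metric norm. For $g \in \GL(E)$, put
\[
\kappa(g) = \log\|g\| \qquad\text{and}\qquad N(g) = \kappa(g) + \kappa(g^{-1}) \ge 0 .
\]
Both maps are sub-additive. Let $\nu$ be a probability measure on $\GL(E)$ and let $(\gamma_n)_{n \in \ZZ}$ be independent with law $\nu$. We write $\gamma_{i,j} = \gamma_i \cdots \gamma_{j-1}$ and $\overline\gamma_n = \gamma_{0,n}$, the empty product being $\Id$.

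Let $\Gamma$ be the semi-group generated by the support of $\nu$. We call $\nu$ \textbf{strongly irreducible} if $\Gamma$ preserves no finite union of subspaces other than $\{0\}$ and $E$. We call it \textbf{proximal} if some element of $\Gamma$ has a simple eigenvalue whose modulus exceeds that of all the others. Replacing $\Gamma$ by its closure changes neither condition, since subspaces are closed and proximal matrices form an open set.

Our purpose is to give a simple proof of the main theorem of \cite{Pen26}.

\begin{Thintro}[Convergence to a stable law, P\'eneau]\label{th:main}
Let $\nu$ be a strongly irreducible and proximal probability measure on $\SL(E)$ with $\EE(\kappa(\gamma_0)^2) = +\infty$. Let $a_n > 0$ and $b_n \in \RR$ be such that $(\sum_{k=0}^{n-1}\kappa(\gamma_k) - b_n)/a_n$ converges in law to a measure $\mathcal{L}$ that is not a Dirac mass, and let $\alpha \in (0,2]$ be the index of the stable law $\mathcal{L}$. Then there is a constant $b \ge 0$ such that
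\begin{equation}\label{eq:main}
\lim_{n \to \infty} \EE\left(\varphi\left(\frac{\kappa(\overline\gamma_n) - b_n + nb}{a_n}\right)\right) = \int \varphi \, d\mathcal{L}
\end{equation}
for every bounded continuous $\varphi$, and more generally for every continuous $\varphi$ that is $O(1+|x|^p)$ for some $0 < p < \alpha$.

The same holds on $\GL(E)$ if $\EE(N(\gamma_0)^{q/2}) < +\infty$ for some $q > \alpha$ or for $q = 2$.
\end{Thintro}

Strong irreducibility is not repeated in the statement of \cite[Theorem~1]{Pen26}, but it is the standing assumption of that paper and its proof uses it. It cannot be omitted. Indeed, take $\gamma_k = \mathrm{diag}(e^{x_k}, e^{-x_k})$ with $x_k$ standard Cauchy, and $a_n = n$. Then $\mathcal{L}$ is $1$-stable, so its support is $\RR$, whereas $\kappa(\overline\gamma_n)/n$ has the law of $|x_0|$ for every $n$.

For non-negative matrices, stable limits were obtained earlier by Hennion and Herv\'e \cite{HH08}. When the variance is finite, the Gaussian limit is a theorem of Benoist and Quint \cite{BQ16}. To our knowledge, the only previous proof of Theorem \ref{th:main} is that of \cite{Pen26}.

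\subsection{Estimates for the norm-cancellation}

We keep the outline of \cite{Pen26}, which is to show that the norm-cancellation
\[
D(g_1, \dots, g_l) = \kappa(g_1) + \dots + \kappa(g_l) - \kappa(g_1 \cdots g_l) \ge 0
\]
fluctuates less than the sum of the log-norms. (There it is denoted by $-\Delta\kappa$.) From $\|h\| \le \|g^{-1}\|\|gh\|$ and $\|g\| \le \|gh\|\|h^{-1}\|$, we get
\begin{equation}\label{eq:min}
D(g,h) \le \min\{N(g), N(h)\}.
\end{equation}
The tail of the minimum of two independent copies of a variable is the square of its tail. The next result, which is \cite[Theorem~1.3]{Pen26}, says that this square persists for products of any length.

\begin{Th}[Gain of moment]\label{th:gain}
Let $\nu$ be strongly irreducible and proximal on $\GL(E)$. There are constants $C, \beta > 0$ such that for all $i \le j \le k$ and $t > 0$,
\begin{equation}\label{eq:tail}
\PP\big(D(\gamma_{i,j}, \gamma_{j,k}) > t\big) \le \sum_{r \ge 1} C e^{-\beta r}\, \PP(N(\gamma_0) > t/r)^2 .
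\end{equation}
Consequently, if $q > 0$ and $\EE(N(\gamma_0)^{q/2}) < +\infty$, then
\begin{equation}\label{eq:moment}
\sup_{i \le j \le k} \EE\big(D(\gamma_{i,j}, \gamma_{j,k})^q\big) < +\infty .
\end{equation}
\end{Th}

Write $D_n = D(\gamma_0, \dots, \gamma_{n-1})$. Theorem \ref{th:main} will be read off from the following consequence, whose case $q < 2$ is \cite[Theorem~1.6]{Pen26}.

\begin{Th}[Fluctuations of the total cancellation]\label{th:fluct}
Let $\nu$ be strongly irreducible and proximal on $\GL(E)$, let $0 < q \le 2$ and assume that $\EE(N(\gamma_0)^{q/2}) < +\infty$. Put $b = 0$ if $q < 1$ and $b = \lim_n \EE(D_n)/n$ otherwise. Then $0 \le b < +\infty$ and
\[
\EE(|D_n - nb|^q) = O(n).
\]
When $q < 2$, one may replace $O(n)$ by $o(n)$.
\end{Th}

In \cite{Pen26}, Theorem \ref{th:gain} is derived from the pivot extraction theorem of \cite{Pen24}, which adapts Gou\"ezel's pivotal times \cite{Gou22} to matrices. Pivotal times also give Choi's analogous doubling of moments for groups with contracting isometries \cite{Choi}. The method selects well aligned factors recursively, and its difficulty is to control their conditional law as the selection changes.

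Our contribution is Lemma \ref{lem:reduction}, which replaces this construction. We erase neighbouring pairs of badly aligned factors until none is left. A run of $L$ erased factors carries one of at most $2^L$ bracketings, and each bracketing has probability at most $4^{-L}$. We never need the law of the factors that remain, nor any Markov or renewal structure.

The other ingredients are versions of known ones, and we prove them here. Schottky families go back to Abels, Margulis and Soifer \cite{AMS95}, and were used for random walks in \cite{BMSS23, Gou22, Pen24}. The idea of freezing everything but the Schottky factors is taken from \cite{Gou22}. Lemma \ref{lem:chain} is a weak form of the avalanche principle \cite{GS01}, close to the alignment lemmas of \cite{Pen24}. Counting bracketings is a familiar way to bound return probabilities on free groups. Finally, Theorem \ref{th:fluct} is proved by an $\mathrm{L}^q$ version of the variance bound of Mathieu and Sisto \cite[Lemma~3.4 and Theorem~4.4]{MS20}. This replaces the dyadic decomposition of \cite{Pen26}, and the auxiliary central limit theorem used there for $\alpha = 2$.

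The proof of Theorem \ref{th:main} quotes two classical results: the von Bahr--Esseen inequality \eqref{eq:vbe}, and Lemma \ref{lem:stable} on sums of i.i.d.\ real variables.

\subsection{The higher rank case}

Let $\dot\kappa = (\kappa_1, \dots, \kappa_d)$ be the Cartan projection, defined by $\kappa_1(g) + \dots + \kappa_k(g) = \kappa(\bigwedge^k g)$. With one algebraic lemma from \cite{BQ16}, which is used nowhere else, we also recover \cite[Theorem~1.11]{Pen26}.

\begin{Th}[Stable laws in higher rank]\label{th:higher}
Let $\nu$ be a probability measure on $\GL(E)$ that is strongly irreducible on $\bigwedge^k E$ for all $1 \le k \le d$, with $\EE(\|\dot\kappa(\gamma_0)\|^2) = +\infty$. Let $a_n > 0$ and $b_n \in \RR^d$ be such that $(\sum_{k=0}^{n-1}\dot\kappa(\gamma_k) - b_n)/a_n$ converges in law to a measure $\mathcal{L}$ that is not a Dirac mass. Then $(\dot\kappa(\overline\gamma_n) - b_n + nb)/a_n$ converges in law to $\mathcal{L}$ for some $b \in \RR^d$.
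\end{Th}

\section{Free reduction and gain of moment}\label{sec:gain}

In this section $\nu$ is strongly irreducible and proximal, and we prove Theorem \ref{th:gain}.

\subsection{Alignment and Schottky measures}

For non-zero $g_1, \dots, g_l \in \End(E)$, put
\[
\al{g_1, \dots, g_l} = \frac{\|g_1 \cdots g_l\|}{\|g_1\| \cdots \|g_l\|} \in [0,1].
\]
This is a continuous function on the compact space $\mathrm{P}(\End(E))^l$. On invertible matrices it equals $e^{-D}$, and
\begin{equation}\label{eq:assoc}
\al{g,s,h} = \al{g,s}\al{gs,h} = \al{g,sh}\al{s,h}.
\end{equation}

\begin{Def}
A non-zero matrix $s$ is $\eta$-contracting if $\al{g,s,h} \ge \al{g,s}\al{s,h} - \eta$ for all non-zero $g, h$.
\end{Def}

A rank one matrix $xf$, with $x \in E$ and $f \in E^*$, is $0$-contracting because $\|gxfh\| = \|gx\|\|fh\|$. By compactness, given $\eta > 0$, every matrix that is projectively close enough to $xf$ is $\eta$-contracting.

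\begin{Lem}[From local to global alignment]\label{lem:chain}
Let $\eps > 0$, let $w_0, \dots, w_n \in \GL(E)$, let $s_1, \dots, s_n \in \GL(E)$ be $\eps^2$-contracting and let $s_0 = s_{n+1} = \Id$. Assume that $\al{s_i, w_i, s_{i+1}} \ge 3\eps$ for all $0 \le i \le n$. Put $P_i = s_0 w_0 s_1 \cdots w_{i-1} s_i$ and $Q_i = s_i w_i \cdots w_n s_{n+1}$. Then $\al{P_i, w_i, Q_{i+1}} \ge \eps$ for all $0 \le i \le n$.
\end{Lem}

\begin{proof}
We show by induction on $0 \le i \le n$ that
\begin{equation}\label{eq:induction}
\al{P_i, g, h} \ge \al{s_i, g, h} - \eps \quad \text{for all } g, h \in \GL(E).
\end{equation}
This is clear for $i = 0$. Assume it for $i - 1$ and put $v = P_{i-1}w_{i-1}$, so that $P_i = v s_i$. Then $\al{v, s_i} \ge \al{P_{i-1}, w_{i-1}, s_i} \ge 2\eps$. Since $s_i$ is $\eps^2$-contracting,
\[
\al{P_i, gh} = \frac{\al{v, s_i, gh}}{\al{v, s_i}} \ge \al{s_i, gh} - \eps .
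\]
Multiplying by $\al{g,h} \le 1$ gives \eqref{eq:induction}. The same induction from right to left gives $\al{g,h,Q_{i+1}} \ge \al{g,h,s_{i+1}} - \eps$. Hence
\[
\al{P_i, w_i, Q_{i+1}} \ge \al{s_i, w_i, Q_{i+1}} - \eps \ge \al{s_i, w_i, s_{i+1}} - 2\eps \ge \eps. \qedhere
\]
\end{proof}

\begin{Lem}[Schottky measure]\label{lem:schottky}
There are $\eps, \rho \in (0, 1/4]$, an integer $m \ge 1$ and a compactly supported probability measure $\mu$ on $\GL(E)^m$, with $\rho\mu \le \nu^{\otimes m}$, such that the products $s$ and $s'$ of two independent words of law $\mu$ are almost surely $\eps^2$-contracting and satisfy
\begin{equation}\label{eq:schottky}
\PP(\al{s, w, s'} < 3\eps) \le 1/16 \quad \text{for all } w \in \GL(E).
\end{equation}
\end{Lem}

By \eqref{eq:assoc}, the bound \eqref{eq:schottky} remains true when $s$ or $s'$ is replaced by $\Id$.

\begin{proof}
Let $h \in \Gamma$ be proximal. Its powers converge projectively to a rank one matrix $xf$. The smallest finite union of subspaces containing $\Gamma x$ is $\Gamma$-invariant, so it is $E$. The same holds for $f\Gamma$ in $E^*$, since otherwise $\Gamma$ would permute the subspaces of top dimension of that union, and hence their annihilators. We can therefore choose successively $c_i, c_i' \in \Gamma$, for $i \ge 1$, so that any $d$ of the vectors $x_i = c_i x$ are linearly independent, as are any $d$ of the forms $f_i = f c_i'$.

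Write $h$ and the $c_i, c_i'$ as words in the support of $\nu$, and denote their lengths by $|\cdot|$. Keep $M = 32d$ indices for which $|c_i| + |c_i'|$ has the same residue modulo $|h|$, rename them $1, \dots, M$, and put $\pi_i = x_i f_i$.

Let $w \in \End(E)$ be non-zero. We have $wx_j = 0$ for fewer than $d$ values of $j$. For any other $j$, we have $f_i w x_j = 0$ for fewer than $d$ values of $i$. So the $2dM$-th smallest of the $M^2$ numbers $\al{\pi_i, w, \pi_j}$ is positive. It is a continuous function on $\mathrm{P}(\End(E))$, and we call its minimum $4\eps$. As $2dM = M^2/16$, for every $w$ the proportion of pairs $(i,j)$ with $\al{\pi_i, w, \pi_j} < 4\eps$ is at most $1/16$.

By compactness, the $\pi_i$ have open projective neighbourhoods $U_i$, made of $\eps^2$-contracting matrices, such that $\al{s,w,s'} \ge \al{\pi_i, w, \pi_j} - \eps$ for all $s \in U_i$, $s' \in U_j$ and $w \neq 0$. We have $c_i h^k c_i' \in U_i$ for all large $k$. By the choice of residues, there is thus one $m$ such that each $U_i$ contains the product of a word of length $m$ in the support of $\nu$. Take a compact neighbourhood $V_i \subset \GL(E)^m$ of that word, whose elements have their products in $U_i$. Then $\nu^{\otimes m}(V_i) > 0$. Let $\mu$ be the average of the normalized restrictions of $\nu^{\otimes m}$ to $V_1, \dots, V_M$, and let $\rho$ be the least of $1/4$ and the numbers $\nu^{\otimes m}(V_i)$.
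\end{proof}

\subsection{Free reduction}

Fix $\eps, \rho, m, \mu$ as in Lemma \ref{lem:schottky}. Consider a product
\[
w_0 s_1 w_1 \cdots s_n w_n ,
\]
where the $w_i \in \GL(E)$ are not random and $s_1, \dots, s_n$ are the products of independent words of law $\mu$. Put $s_0 = s_{n+1} = \Id$. For $0 \le i < j \le n+1$, let $W_{i,j} = w_i s_{i+1} \cdots s_{j-1} w_{j-1}$ be the product of all the factors strictly between $s_i$ and $s_j$. We say that the pair $(i,j)$ \textbf{cancels} if $\al{s_i, W_{i,j}, s_j} < 3\eps$. This event depends only on $s_i, \dots, s_j$.

Start from the list $0, 1, \dots, n+1$. As long as two neighbours in the current list form a cancelling pair, take the leftmost such pair and erase its members, with the exception that $0$ and $n+1$ are never erased. Only indices are erased: the matrices $W_{i,j}$ do not change. The pair $(0,n+1)$ does not cancel, so each step shortens the list and the process stops. A pair of neighbours in the final list is called a \textbf{gap}. No gap cancels, so Lemma \ref{lem:chain} applies to the surviving $s_i$ and to the $W_{i,j}$ that separate them.

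\begin{Lem}[Gaps are short]\label{lem:reduction}
For all $0 \le i < j \le n+1$, the probability that $(i,j)$ is a gap is at most $2^{-(j-i-1)}$.
\end{Lem}

\begin{proof}
Put $L = j-i-1$. When $(i,j)$ is a gap, call \emph{pattern} the set of pairs that were used to erase the $L$ indices between $i$ and $j$. Each of these indices belongs to exactly one pair, and its partner is another of them, or $0$, or $n+1$. So the pattern has at least $L/2$ pairs. Since only neighbours are paired, the pattern is nested: if $(k,l)$ is one of its pairs, then every index strictly between $k$ and $l$ has its partner in $[k,l]$.

At each of the $L$ indices, write an opening bracket if its partner is to the right, and a closing bracket otherwise. By nestedness, the usual matching of brackets gives back the pattern, once the unmatched closing brackets are paired with $0$ and the unmatched opening ones with $n+1$. Hence at most $2^L$ patterns are possible.

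Fix a possible pattern, and let us bound the unconditional probability that all its pairs cancel. List the pairs $(k,l)$ by non-decreasing length $l-k$. A member of $(k,l)$ other than $0$ and $n+1$ cannot lie in $[k',l']$ for an earlier pair $(k',l')$. Indeed, it belongs to only one pair, and if it were strictly between $k'$ and $l'$, nestedness would give $[k,l] \subsetneq [k',l']$. Therefore the variables $s_r$, $r \notin \{k,l\}$, determine both $W_{k,l}$ and whether the earlier pairs cancel. Given these variables, $(k,l)$ cancels with probability at most $1/16$, by \eqref{eq:schottky}. So all the pairs cancel with probability at most $16^{-L/2} = 4^{-L}$. Summing over the patterns gives $2^{-L}$.
\end{proof}

\subsection{Tail of the norm-cancellation}

\begin{proof}[Proof of Theorem \ref{th:gain}]
By stationarity, it is enough to consider $A = \gamma_{-k,0}$ and $B = \gamma_{0,l}$ with $k, l \ge 0$. No constant below depends on $k$ or $l$.

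Write $\nu^{\otimes m} = \rho\mu + (1-\rho)\mu'$, where $\mu' \le 2\nu^{\otimes m}$ is a probability measure. For $r \in \ZZ$, take words $\tilde s_r \sim \mu$ and $u_r \sim \mu'$ and a Bernoulli variable $e_r$ of mean $\rho$, all independent. We may assume that the block $(\gamma_{rm}, \dots, \gamma_{rm+m-1})$ equals $\tilde s_r$ when $e_r = 1$ and $u_r$ when $e_r = 0$. Call a block \emph{inner} if all its indices lie in $[-k,l)$. Let $s_1, \dots, s_n$ be the products of the inner blocks with $e_r = 1$, from left to right, and group the remaining letters to write $AB = w_0 s_1 w_1 \cdots s_n w_n$. Given $e = (e_r)$, $u = (u_r)$ and the blocks that are not inner, we are in the setting of Lemma \ref{lem:reduction}. Run the reduction.

Moving away from the origin in each direction, stop at the first block that either is a surviving $s_i$ or is not inner. Let $-X-1 < 0 \le Y$ be the numbers of these two blocks. Given $e$, the event $\{X = x, Y = y\}$ is empty or forces one specified pair to be a gap, with $e_{-x} + \dots + e_{y-1}$ indices strictly inside it. By Lemma \ref{lem:reduction},
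\begin{equation}\label{eq:XY}
\PP(X = x, Y = y \mid u) \le \EE\big(2^{-(e_{-x} + \dots + e_{y-1})}\big) = \theta^{x+y}, \qquad \theta = 1 - \rho/2 .
\end{equation}

Cut $A = PA'$ and $B = B'Q$ at the two ends of this gap. Thus $P$ is $\Id$ or ends with a surviving $s_i$, and $Q$ is $\Id$ or begins with one. The letters of $A'$ lie in the blocks $-X-1, \dots, -1$, and those of $B'$ in the blocks $0, \dots, Y$. Lemma \ref{lem:chain} gives
\[
\|AB\| \ge \eps \|P\|\|A'B'\|\|Q\| \ge \eps \al{A', B'} \|A\|\|B\| .
\]
With \eqref{eq:min}, this yields $D(A,B) \le |\log\eps| + \min\{N(A'), N(B')\}$.

For a word $v$, let $\Sigma(v)$ be the sum of $N$ over its letters. Put $K = |\log\eps| + \max_{\mathrm{supp}\,\mu}\Sigma$ and $Z_r = K + \Sigma(u_r)$. As $N$ is sub-additive and non-negative,
\[
D(A,B) \le \min\{Z_{-X-1} + \dots + Z_{-1},\; Z_0 + \dots + Z_Y\}.
\]
The $Z_r$ are i.i.d.\ and are functions of $u$. Summing over the values of $(X,Y)$ and using \eqref{eq:XY}, we obtain the square:
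\begin{equation}\label{eq:square}
\PP(D(A,B) > t) \le \Big(\sum_{y \ge 0} \theta^y\, \PP(Z_0 + \dots + Z_y > t)\Big)^2 \le \Big(\sum_{y \ge 1} y\theta^{y-1}\, \PP(Z_0 > t/y)\Big)^2 .
\end{equation}

It remains to express this in terms of $\tau(t) = \PP(N(\gamma_0) > t)$. If $c$ is a large enough integer, then $\PP(Z_0 > t) \le c\,\tau(t/c)$ for all $t > 0$. Indeed, for $t \ge 2K$, the bound $\mu' \le 2\nu^{\otimes m}$ gives $\PP(Z_0 > t) \le 2m\,\tau(t/(2m))$. For $t < 2K$, it suffices that $c\,\tau(2K/c) \ge 1$. This holds for large $c$ because $\tau(0) > 0$, as $N$ does not vanish at a proximal matrix. Now \eqref{eq:square} and the Cauchy--Schwarz inequality give
\[
\PP(D(A,B) > t) \le \frac{c^2}{(1-\theta)^2} \sum_{y \ge 1} y\theta^{y-1}\, \tau\Big(\frac{t}{cy}\Big)^2 .
\]
Putting $r = cy$, we get \eqref{eq:tail} for any $0 < \beta < |\log\theta|/c$.

Finally, $\tau(t/r)^2 = \PP(r\min\{N(\gamma_0), N(\gamma_1)\} > t)$, and a minimum is at most the geometric mean. Integrating \eqref{eq:tail} against $qt^{q-1}dt$ therefore gives
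\[
\EE(D(A,B)^q) \le \sum_{r \ge 1} Ce^{-\beta r} r^q\, \EE(N(\gamma_0)^{q/2})^2 . \qedhere
\]
\end{proof}

\section{Study of the total cancellation}\label{sec:fluct}

We use the inequality of von Bahr and Esseen \cite[Theorem~2]{vBE65}: if $1 \le q \le 2$ and $\xi_0, \dots, \xi_{n-1}$ are real martingale differences in $\mathrm{L}^q$, then
\begin{equation}\label{eq:vbe}
\EE(|\xi_0 + \dots + \xi_{n-1}|^q) \le 2\sum_{k=0}^{n-1}\EE(|\xi_k|^q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:fluct}]
Let $H^q$ be the supremum in \eqref{eq:moment}. We have $D_n = \sum_{k=0}^{n-1} D(\overline\gamma_k, \gamma_k)$. When $q < 1$, the sub-additivity of $t \mapsto t^q$ gives $\EE(D_n^q) \le nH^q$.

Let $q \ge 1$. The same formula shows that $D_n \in \mathrm{L}^q$. Moreover,
\[
\EE(D_{n+l}) - \EE(D_n) - \EE(D_l) = \EE(D(\gamma_{0,n}, \gamma_{n,n+l})) \in [0,H].
\]
By Fekete's lemma, the limit $b$ exists and $b = \sup_n \EE(D_n)/n = \inf_n (\EE(D_n) + H)/n$. So $0 \le b < +\infty$ and $|\EE(D_n) - nb| \le H$.

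Fix $n$ and let $\EE_k$ be the conditional expectation given $\gamma_0, \dots, \gamma_{k-1}$. Then $D_n - \EE(D_n)$ is the sum of the martingale differences $\xi_k = \EE_{k+1}(D_n) - \EE_k(D_n)$, for $0 \le k < n$. Put
\[
R_k = D(\gamma_{0,k}, \gamma_k) + D(\gamma_{0,k+1}, \gamma_{k+1,n}).
\]
The variable $D_n - R_k = D(\gamma_0, \dots, \gamma_{k-1}) + D(\gamma_{k+1}, \dots, \gamma_{n-1})$ does not involve $\gamma_k$. Hence $\xi_k = \EE_{k+1}(R_k) - \EE_k(R_k)$ and $\|\xi_k\|_q \le 2\|R_k\|_q \le 4H$. By \eqref{eq:vbe},
\[
\|D_n - nb\|_q \le H + 4H(2n)^{1/q}.
\]
This proves the bound $O(n)$, which is all that Theorem \ref{th:main} requires.

To get $o(n)$ when $q < 2$, note that the right side of \eqref{eq:tail} is integrable against $t^{q-1}dt$. So $\delta(T) = \sup_{k<n}\EE(R_k^q \mathbf{1}_{R_k > T})$ tends to $0$ as $T \to \infty$. Split each $R_k$ according to whether $R_k \le T$. For $q \ge 1$, orthogonality for the bounded parts and \eqref{eq:vbe} for the others give $\|D_n - nb\|_q \le H + T\sqrt{n} + 2(2n\delta(T))^{1/q}$. For $q < 1$, the bound $D_n \le \sum_k R_k$ gives $\EE(D_n^q) \le (nT)^q + n\delta(T)$. In both cases, let $n$ and then $T$ tend to infinity.
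\end{proof}

\section{On the convergence to stable laws}

We need the following classical facts; see \cite[\S XVII.5]{Fel71} and \cite[Chapter~2 and Lemma~5.2.2]{IL71}. The last one serves only for unbounded test functions.

\begin{Lem}[Domains of attraction]\label{lem:stable}
Let $(x_k)$ be i.i.d.\ real random variables and let $a_n > 0$, $b_n \in \RR$. Assume that $S_n = (x_0 + \dots + x_{n-1} - b_n)/a_n$ converges in law to a measure that is not a Dirac mass. Then this measure is stable of some index $\alpha \in (0,2]$, and:
\begin{enumerate}
\item $\EE(|x_0|^p) < +\infty$ for all $0 < p < \alpha$; \label{it:moment}
\item $a_n = n^{1/\alpha + o(1)}$, and $a_n/\sqrt{n} \to +\infty$ if $\EE(x_0^2) = +\infty$; \label{it:norming}
\item $\sup_n \EE(|S_n|^p) < +\infty$ for all $0 < p < \alpha$. \label{it:bounded}
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{th:main}]
On $\SL(E)$, Cramer's rule gives $N \le d\kappa + O(1)$. By point \eqref{it:moment}, we then have $\EE(N(\gamma_0)^{q/2}) < +\infty$ for $q = 3\alpha/2$. So it suffices to prove the statement on $\GL(E)$.

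Replace $q$ by $\min\{q,2\}$. Then $\alpha < q \le 2$ or $\alpha = q = 2$, and in both cases $n^{1/q}/a_n \to 0$ by point \eqref{it:norming}. With $b \ge 0$ as in Theorem \ref{th:fluct}, write
\[
\frac{\kappa(\overline\gamma_n) - b_n + nb}{a_n} = \frac{\sum_{k=0}^{n-1}\kappa(\gamma_k) - b_n}{a_n} - \frac{D_n - nb}{a_n}.
\]
By Theorem \ref{th:fluct}, the last term tends to $0$ in $\mathrm{L}^q$. The left side therefore converges in law to $\mathcal{L}$. By point \eqref{it:bounded}, it is also bounded in $\mathrm{L}^{p'}$ for $p < p' < \alpha$. Its images by $\varphi$ are thus uniformly integrable, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
We first check that \eqref{eq:moment} holds without proximality. By \cite[Lemma~4.13]{BQ16}, if $\Gamma$ is strongly irreducible on $E$, then for some $r \ge 1$ its action $\sigma$ on some subquotient of $\bigwedge^r E$ is strongly irreducible and proximal, and $\kappa \circ \sigma - r\kappa$ is bounded on $\Gamma$. Then $N \circ \sigma \le rN$, and $rD(g,h) - D(\sigma g, \sigma h)$ is bounded on $\Gamma^2$. So \eqref{eq:moment} for $\nu$ follows from \eqref{eq:moment} for $\sigma_*\nu$, which is given by Theorem \ref{th:gain}, or is trivial if the subquotient is a line.

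The bound $O(n)$ of Section \ref{sec:fluct} used only \eqref{eq:moment}. As $N(\bigwedge^k g) \le kN(g)$, it applies to every exterior power. So, if $0 < q \le 2$ and $\EE(N(\gamma_0)^{q/2}) < +\infty$, there is $b \in \RR^d$ such that
\[
\EE\Big(\Big\|\dot\kappa(\overline\gamma_n) - \sum_{k=0}^{n-1}\dot\kappa(\gamma_k) + nb\Big\|^q\Big) = O(n).
\]
The linear forms that send $\mathcal{L}$ to a Dirac mass make up a proper subspace of $(\RR^d)^*$. Choose a basis outside of it, and apply Lemma \ref{lem:stable} to the corresponding coordinates of $\dot\kappa(\gamma_0)$. They have the same index $\alpha$, since $(a_n)$ determines it, and one of them has infinite variance. As $N = \kappa_1 - \kappa_d$, we may take $q = \min\{3\alpha/2, 2\}$ above. Then $n^{1/q}/a_n \to 0$, and we conclude as before.
\end{proof}

\begin{thebibliography}{BMSS23}

\bibitem[AMS95]{AMS95}
H.~Abels, G.~A. Margulis and G.~A. Soifer.
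Semigroups containing proximal linear maps.
\emph{Israel J. Math.} 91 (1995), 1--30.

\bibitem[BMSS23]{BMSS23}
A.~Boulanger, P.~Mathieu, C.~Sert and A.~Sisto.
Large deviations for random walks on Gromov-hyperbolic spaces.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023). arXiv:2008.02709.

\bibitem[BQ16]{BQ16}
Y.~Benoist and J.-F. Quint.
Central limit theorem for linear groups.
\emph{Ann. Probab.} 44 (2016), 1308--1340.

\bibitem[Cho22]{Choi}
I.~Choi.
Random walks and contracting elements I: Deviation inequality and limit laws.
arXiv:2207.06597.

\bibitem[Fel71]{Fel71}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition.
Wiley, 1971.

\bibitem[Gou22]{Gou22}
S.~Gou\"ezel.
Exponential bounds for random walks on hyperbolic spaces without moment conditions.
\emph{Tunis. J. Math.} 4 (2022), 635--671.

\bibitem[GS01]{GS01}
M.~Goldstein and W.~Schlag.
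H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions.
\emph{Ann. of Math.} 154 (2001), 155--203.

\bibitem[HH08]{HH08}
H.~Hennion and L.~Herv\'e.
Stable laws and products of positive random matrices.
\emph{J. Theoret. Probab.} 21 (2008), 966--981.

\bibitem[IL71]{IL71}
I.~A. Ibragimov and Yu.~V. Linnik.
\emph{Independent and Stationary Sequences of Random Variables}.
Wolters-Noordhoff, 1971.

\bibitem[MS20]{MS20}
P.~Mathieu and A.~Sisto.
Deviation inequalities for random walks.
\emph{Duke Math. J.} 169 (2020), 961--1036.

\bibitem[P\'en24]{Pen24}
A.~P\'eneau.
Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions.
arXiv:2402.05751.

\bibitem[P\'en26]{Pen26}
A.~P\'eneau.
Convergence to stable laws for products of random matrices.
arXiv:2601.04863.

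\bibitem[vBE65]{vBE65}
B.~von Bahr and C.-G. Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables, $1 \le r \le 2$.
\emph{Ann. Math. Statist.} 36 (1965), 299--303.

\end{thebibliography}

\end{document}
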